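\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\U}{U_q(\mathfrak{sl}_2)}
\newcommand{\K}{\mathbb{K}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\As}{\mathcal{A}_s}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title{\bf Semisimplicity of the Askey--Wilson braid algebra\\ and centralizer of $U_q(\mathfrak{sl}_2)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent A short proof is given of the theorem of Cramp\'e, Poulain d'Andecy, Vinet and Zaimi which presents the centralizer of $\U$ in three copies of the spin $s$ representation as a quotient of the Askey--Wilson braid algebra. It rests on one identity, which comes from the conjugacy of the two braid generators. The same proof answers two questions of these authors: the Askey--Wilson braid algebra is finite-dimensional, in fact semisimple, and the last relation of their presentation is redundant.
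\end{abstract}

\section{Introduction}

The braid group acts on the tensor powers of the spin $s$ representation $V_s$ of $\U$, and this action generates the centralizer of the quantum group \cite{LZ}. On three strands, one obtains the Temperley--Lieb algebra for $s=1/2$ and a Birman--Murakami--Wenzl algebra for $s=1$. The intermediate Casimir elements form a second set of generators \cite{CVZ1}. They obey the relations of the Askey--Wilson algebra \cite{Zh,GZ}, which is surveyed in \cite{avatars}.

Cramp\'e, Poulain d'Andecy, Vinet and Zaimi \cite{CPVZ} merged the two sets of relations into the Askey--Wilson braid algebra, and proved that two more relations give the centralizer on $V_s^{\otimes 3}$ for every $s$. Their proof, the only one we know of, starts from the PBW basis of the Askey--Wilson algebra. It solves for the products of off-diagonal blocks of a generator in factorized form, and then looks for annihilating polynomials of a central element. The hardest step is to show that these polynomials are not zero. It requires a limit in which $q$ tends to a root of unity and several singularities must be shown to cancel.

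\medskip
Our purpose is to give a proof which needs none of these steps. Instead of imposing the two extra relations at the start, we first describe the Askey--Wilson braid algebra itself. It turns out to have one matrix block for each interval of integers $[m,n]\subset[0,2s]$. The upper bound on its dimension comes from Proposition \ref{prop:key}, whose only computations are two telescoping sums. The matching lower bound comes from letting it act on $V_t^{\otimes 3}$ for all spins $t\leq s$. The extra relations then simply select some of the blocks.

The results taken from the literature are the Clebsch--Gordan rule and the standard identities for $R$-matrices and Casimir elements stated in Section \ref{sec:known}. That these elements generate the centralizer is obtained along the way. Some of our tools are borrowed, and we prove again what we need of them. The tridiagonal relations of Proposition \ref{prop:tri} go back to \cite{Zh} and appear in \cite{CVZ1,CPVZ}. The encoding of products by paths is from \cite{CPVZ}, where the idea of placing a characteristic polynomial between idempotents is also applied to small spins (Remark 4.6 there). The irreducible representations that occur are those studied in \cite{Cur,CVZ2}.

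Section \ref{sec:def} contains the definitions and the statements. Section \ref{sec:cent} describes the representations coming from $\U$. The theorems are proved in Section \ref{sec:iso}, and Section \ref{sec:persp} mentions some further questions.

\section{The Askey--Wilson braid algebra and its quotient}\label{sec:def}

Fix $s\in\frac12\mathbb{Z}_{>0}$ and set $N=2s$. The ground field $\K$ is $\mathbb{C}(q)$, or an extension of it if one's conventions for $\U$ call for $q^{1/2}$. All the arguments also apply to $\K=\mathbb{C}$ when $q\neq0$ is not a root of unity. We write $[X,Y]_q=qXY-q^{-1}YX$ and
\[
c_k=q^k+q^{-k},\qquad [k]=\frac{q^k-q^{-k}}{q-q^{-1}},\qquad \chi_p=c_{2p+1},\qquad q_p=(-1)^pq^{p(p+1)} .
\]
For integers $k,l$, one has
\begin{equation}\label{eq:prod}
c_kc_l=c_{k+l}+c_{k-l},\qquad [k]\,c_l=[k+l]+[k-l].
\end{equation}
Moreover $c_k$ is never zero, $[k]=0$ only for $k=0$, and $c_k^2=c_l^2$ only for $k=\pm l$.

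\subsection{The Askey--Wilson braid algebra}

Consider two generators $\sigma_1,\sigma_2$ with the relations
\begin{equation}\label{eq:braid}
\sigma_1\sigma_2\sigma_1=\sigma_2\sigma_1\sigma_2,\qquad \prod_{p=0}^{N}(\sigma_i-q_p)=0\quad (i=1,2).
\end{equation}
Since the $q_p$ are distinct, $\sigma_i=\sum_{r=0}^Nq_re_i^{(r)}$, where the elements $e_i^{(r)}=\prod_{p\neq r}\frac{\sigma_i-q_p}{q_r-q_p}$ are orthogonal idempotents with sum $1$. Set
\[
A=\sum_{r=0}^N\chi_re_1^{(r)},\qquad B=\sum_{r=0}^N\chi_re_2^{(r)},\qquad C=\sigma_1B\sigma_1^{-1}.
\]
The elements $A$ and $B$ are called $g_1$ and $g_2$ in \cite{CPVZ}. We abbreviate $e_1^{(r)}$ to $e_r$, and put $e_r=0$ for $r\notin[0,N]$.

\begin{defi}[\cite{CPVZ}]
The Askey--Wilson braid algebra $\W=AW\!B_3^s(q)$ is generated by $\sigma_1,\sigma_2$, subject to \eqref{eq:braid} and to the condition that
\begin{equation}\label{eq:AW}
\frac{[A,B]_q}{q^2-q^{-2}}+C,\qquad \frac{[B,C]_q}{q^2-q^{-2}}+A,\qquad \frac{[C,A]_q}{q^2-q^{-2}}+B
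\end{equation}
coincide and are central. Their common value is written $\omega/\chi_0$.
\end{defi}

\subsection{The quotient and the main results}

Define $\kappa\in\W$ by $\omega=\chi_s(\kappa+\chi_s)$, and let
\begin{equation}\label{eq:Om}
\Omega=\omega\,(qA+q^{-1}B+qC)-q^2A^2-q^{-2}B^2-q^2C^2-qABC .
\end{equation}

\begin{thm}\label{thm:iso}
Let $\As$ be the quotient of $\W$ by
\begin{align}
\Omega&=\kappa(\kappa+\chi_s^3)+3\chi_s^2-\chi_0^2,\label{eq:R1}\\
e_0Be_0&=\frac{\chi_s^2}{\chi_0}\,e_0.\label{eq:R2}
\end{align}
Then $\As$ is isomorphic to the centralizer $Z_s=\End_{\U}(V_s^{\otimes3})$. Furthermore, \eqref{eq:R2} already holds in the quotient of $\W$ by \eqref{eq:R1}.
\end{thm}

The first assertion is \cite[Theorem 2.2]{CPVZ}. The second is conjectured in \cite[Remark 2.3]{CPVZ}, which also asks whether $\W$ is finite-dimensional. Both assertions will follow from the answer to this question.

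\begin{thm}\label{thm:ss}
There is an isomorphism
\[
\W\cong\bigoplus_{0\leq m\leq n\leq N}\operatorname{Mat}_{n-m+1}(\K).
\]
In particular, $\dim\W=(N+1)(N+2)^2(N+3)/12$.
\end{thm}

\section{Centralizers of $\U$ and representations of $\W$}\label{sec:cent}

In this section $t$ is any spin with $0\leq t\leq s$.

\subsection{Braid matrices and Casimir elements}\label{sec:known}

We recall the known facts that will be used. The Clebsch--Gordan rule says that $V_a\otimes V_t$ is the direct sum of the $V_j$ for $j=|a-t|,|a-t|+1,\dots,a+t$. Let $E^{(r)}$ be the projector of $V_t^{\otimes2}$ onto $V_r$, and normalize the Casimir element so that it acts on $V_j$ by $\chi_j$. On $V_t^{\otimes 3}$, denote by $C_{123}$ the total Casimir element and by
\[
C_{12}=\sum_{r=0}^{2t}\chi_rE^{(r)}\otimes1,\qquad C_{23}=\sum_{r=0}^{2t}\chi_r\,1\otimes E^{(r)}
\]
the intermediate ones.

\begin{itemize}
\item[(a)] The operator $\check R=\sum_{r=0}^{2t}q_rE^{(r)}$ is proportional to the braided $R$-matrix. Hence $\check R_{12}=\check R\otimes1$ and $\check R_{23}=1\otimes\check R$ satisfy the braid relation \cite[Appendix B]{CVZ2}.
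\item[(b)] For $(A,B,C)=(C_{12},C_{23},\check R_{12}C_{23}\check R_{12}^{-1})$, the three expressions \eqref{eq:AW} are equal to $\omega/\chi_0$ with $\omega=\chi_t(C_{123}+\chi_t)$ \cite{GZ}, \cite[Section 4]{CGVZ}.
\item[(c)] With the same substitutions, \eqref{eq:Om} is equal to $C_{123}(C_{123}+\chi_t^3)+3\chi_t^2-\chi_0^2$ \cite{GZ}, \cite[Section 4.1]{CVZ1}.
\end{itemize}

Since $t\leq s$, the assignment $\sigma_1\mapsto\check R_{12}$, $\sigma_2\mapsto\check R_{23}$ respects \eqref{eq:braid}. It sends $e_i^{(r)}$ to the corresponding projector, or to zero if $r>2t$, so it sends $A$ to $C_{12}$ and $B$ to $C_{23}$. By (b), it defines an action of $\W$ on $V_t^{\otimes3}$ which commutes with $\U$.

\subsection{Multiplicity spaces and intervals}

The algebra $\W$ therefore acts on the multiplicity spaces
\[
M_{t,j}=\Hom_{\U}(V_j,V_t^{\otimes3}),\qquad j\in t+\mathbb{Z},\quad 0\leq j\leq 3t,
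\]
and we have $Z_s=\bigoplus_j\End(M_{s,j})$. For $a\leq 2t$, the space $e_aM_{t,j}$ is $\Hom_{\U}(V_j,V_a\otimes V_t)$. Thus $e_a$ has rank one on $M_{t,j}$ if $a\in[m,n]$, where
\begin{equation}\label{eq:supp}
m=|j-t|,\qquad n=\min(2t,j+t),
\end{equation}
and it acts by zero otherwise. We call $[m,n]$ the \emph{support} of $M_{t,j}$.

Every interval $[m,n]\subset[0,N]$ is a support: take $t=n/2$ and $j=m+t$. For $t=s$, the support is $[j-s,N]$ if $j\geq s$ and $[s-j,s+j]$ if $j\leq s$. The spaces $M_{s,j}$ are thus in bijection with the intervals such that
\begin{equation}\label{eq:special}
n=N\qquad\text{or}\qquad m+n=N.
\end{equation}

\begin{prop}\label{prop:central}
Suppose that $M_{t,j}$ has support $[m,n]$. Then $\omega$ acts on it by
\[
\omega_{mn}:=c_m\,c_{n+1}\,c_{m+n+1},
\]
and relation \eqref{eq:R1} holds on it if and only if $[m,n]$ satisfies \eqref{eq:special}.
\end{prop}

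\begin{proof}
By \eqref{eq:supp}, the numbers $2t+1$ and $j+t+1$ are $n+1$ and $m+n+1$ in some order. Hence $\omega$ acts by $\chi_t(\chi_j+\chi_t)=c_{2t+1}c_{j+t+1}c_{j-t}=\omega_{mn}$.

By (c), $\Omega$ also acts by a scalar. With these two scalars, form the polynomial
\[
\Phi(y)=y^3-(\omega+4)y^2+(\Omega+2\omega+\chi_0^2)\,y-\omega^2 .
\]
After substituting $\kappa=\omega/\chi_s-\chi_s$ and multiplying by $\chi_s^2$, relation \eqref{eq:R1} reads $\Phi(\chi_s^2)=0$. In the same way, (c) reads $\Phi(\chi_t^2)=0$. Now \eqref{eq:prod} gives $c_m^2+c_{n+1}^2+c_{m+n+1}^2=\omega_{mn}+4$, so that
\[
\Phi(y)-(y-c_m^2)(y-c_{n+1}^2)(y-c_{m+n+1}^2)
\]
is a scalar multiple of $y$. It vanishes at $y=c_{2t+1}^2\neq 0$, and is therefore zero. So \eqref{eq:R1} holds exactly when $N+1$ is one of $m$, $n+1$, $m+n+1$. As $m\leq N$, this is \eqref{eq:special}.
\end{proof}

\section{Semisimplicity and isomorphism with the centralizer}\label{sec:iso}

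All computations below take place in $\W$. We first bound its dimension, and then compare the bound with the representations just described.

\subsection{Tridiagonal relations and paths}

\begin{prop}\label{prop:tri}
For $0\leq a,b\leq N$,
\begin{align}
&e_aBe_b=0\quad\text{if } |a-b|>1,\label{eq:far}\\
&e_aBe_a=\frac{\omega}{c_ac_{a+1}}\,e_a,\label{eq:flat}\\
&[2a+3]\,e_aBe_{a+1}Be_a-[2a-1]\,e_aBe_{a-1}Be_a\ \in\ \K[\omega]\,e_a.\label{eq:peak}
\end{align}
\end{prop}

\begin{proof}
We place the elements \eqref{eq:AW} between $e_a$ and $e_b$. For $a\neq b$, the first and the third give
\begin{align*}
(q\chi_a-q^{-1}\chi_b)\,e_aBe_b+(q^2-q^{-2})\,e_aCe_b&=0,\\
(q^2-q^{-2})\,e_aBe_b+(q\chi_b-q^{-1}\chi_a)\,e_aCe_b&=0.
\end{align*}
The determinant of this system is $-(\chi_b-\chi_{a-1})(\chi_b-\chi_{a+1})$, which proves \eqref{eq:far}.

Now take $a=b$, and note that $e_kCe_l=q_kq_l^{-1}e_kBe_l$. The first element gives $(\chi_a+\chi_0)e_aBe_a=\omega e_a$, which is \eqref{eq:flat}. The second gives
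\[
\sum_{r=a-1}^{a+1}\bigl(q\,q_rq_a^{-1}-q^{-1}q_aq_r^{-1}\bigr)\,e_aBe_rBe_a\ \in\ \K[\omega]\,e_a .
\]
The term $r=a$ lies in $\K[\omega]e_a$ by \eqref{eq:flat}. Since $q_{a+1}/q_a=-q^{2a+2}$ and $q_{a-1}/q_a=-q^{-2a}$, the other two terms give \eqref{eq:peak}.
\end{proof}

A \emph{path} is a sequence $(\gamma_0,\dots,\gamma_\ell)$ in $[0,N]$ whose steps $\gamma_{i+1}-\gamma_i$ are $0$ or $\pm1$. We identify it with the product $e_{\gamma_0}Be_{\gamma_1}B\cdots Be_{\gamma_\ell}$. By \eqref{eq:far}, $e_aB^\ell e_b$ is the sum of the paths from $a$ to $b$ with $\ell$ steps. In particular,
\[
x_{ab}:=e_aB^{|a-b|}e_b
\]
is the strictly monotone path from $a$ to $b$, and $x_{aa}=e_a$. It is zero when $a$ or $b$ equals $N+1$.

Let $I_m$ be the two-sided ideal generated by $e_0,\dots,e_{m-1}$, so that
\[
0=I_0\subset I_1\subset\dots\subset I_{N+1}=\W .
\]

\begin{prop}\label{prop:straight}
For $0\leq m\leq a\leq N$,
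\[
e_m\W e_a\subset\K[\omega]\,x_{ma}+I_m,\qquad e_a\W e_m\subset\K[\omega]\,x_{am}+I_m .
\]
\end{prop}

\begin{proof}
The $\chi_r$ are distinct, so $\sigma_2$ is a polynomial in $B$. Hence $B$ and the $e_r$ generate $\W$, and the paths span $\W$. With coefficients in $\K[\omega]$, relation \eqref{eq:flat} replaces a flat step $(r,r)$ by $(r)$, and relation \eqref{eq:peak} replaces a peak $(r,r+1,r)$ by $(r,r-1,r)$ and $(r)$. Both operations lower $\sum_i(\gamma_i+1)$. Every path is therefore a $\K[\omega]$-linear combination of paths with the same ends and with no flat step or peak. Such a path goes down and then up. If it joins $m$ and $a$, it is either monotone or passes below $m$, and in the second case it lies in $I_m$.
\end{proof}

\subsection{A bound on the dimension}

The next proposition is the heart of the proof. To see where it comes from, consider a representation in which $e_m,\dots,e_n$ have rank one and the other $e_r$ vanish. The braid relation makes $A$ and $B$ conjugate, so they have the same trace. By \eqref{eq:flat}, this is a linear equation for $\omega$. We now derive that equation inside the algebra.

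\begin{prop}\label{prop:key}
For $0\leq m\leq n\leq N$,
\[
(\omega-\omega_{mn})\,x_{mn}\in x_{m,n+1}\W+I_m,\qquad (\omega-\omega_{mn})\,x_{nm}\in \W x_{n+1,m}+I_m .
\]
\end{prop}

\begin{proof}
Let $d=n-m+1$ and $P=\prod_{r=m}^n(B-\chi_r)$. We evaluate $e_mPe_n$ in two ways.

A path from $m$ to $n$ has at least $d-1$ steps, so only the two leading terms of $P$ contribute. The paths with exactly $d$ steps are obtained from $x_{mn}$ by inserting one flat step, at any height $r\in[m,n]$. By \eqref{eq:flat},
\begin{equation}\label{eq:key}
e_mPe_n=\Bigl(\sum_{r=m}^n\frac{\omega}{c_rc_{r+1}}-\sum_{r=m}^n\chi_r\Bigr)x_{mn}
=\frac{[d]}{c_mc_{n+1}}\,(\omega-\omega_{mn})\,x_{mn}.
\end{equation}
For the second equality, \eqref{eq:prod} gives
\[
\frac{2}{c_rc_{r+1}}=\frac{[r+1]}{c_{r+1}}-\frac{[r]}{c_r},\qquad \chi_r=[2r+2]-[2r],
\]
so the two sums telescope to $\omega[d]/(c_mc_{n+1})$ and $[d]\,c_{m+n+1}$.

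On the other hand, $P$ is a linear combination of the $e_2^{(r)}$ with $r\notin[m,n]$. The braid relation gives $e_2^{(r)}=\delta e_r\delta^{-1}$, where $\delta=\sigma_1\sigma_2$. If $r<m$, this element lies in $I_m$. If $r>n$, Proposition \ref{prop:straight} and $x_{mr}=x_{m,n+1}x_{n+1,r}$ give
\[
e_me_2^{(r)}=(e_m\delta e_r)\,\delta^{-1}\in x_{m,n+1}\W+I_m .
\]
Thus $e_mPe_n\in x_{m,n+1}\W+I_m$. Since $[d]\neq0$, the first assertion follows.

For the second, \eqref{eq:key} holds equally with $e_nPe_m$ and $x_{nm}$ in place of $e_mPe_n$ and $x_{mn}$, and for $r>n$ we have $e_2^{(r)}e_m=\delta\,(e_r\delta^{-1}e_m)\in\W x_{n+1,m}+I_m$.
\end{proof}

\begin{coro}\label{cor:dim}
$\dim\W\leq\sum_{0\leq m\leq n\leq N}(n-m+1)^2$.
\end{coro}

\begin{proof}
We have $I_{m+1}=I_m+\W e_m\W$. By Proposition \ref{prop:straight}, the $\K[\omega]$-module $I_{m+1}/I_m$ is generated by the products $x_{am}x_{mb}$ with $m\leq a,b\leq N$. Apply Proposition \ref{prop:key} repeatedly to the longer of the two factors, until $x_{m,N+1}=0$ or $x_{N+1,m}=0$ is reached. Since $\omega$ is central, this gives
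\[
\prod_{n=\max(a,b)}^N(\omega-\omega_{mn})\;x_{am}x_{mb}\in I_m .
\]
So $x_{am}x_{mb}$ contributes at most one dimension for each $n$ with $\max(a,b)\leq n\leq N$. Hence $\dim\W$ is at most the number of quadruples $(m,n,a,b)$ with $a,b\in[m,n]\subset[0,N]$.
\end{proof}

\subsection{Proofs of the theorems}

For each interval $[m,n]\subset[0,N]$, choose one space $M_{t,j}$ with this support and call it $L_{mn}$. When the interval satisfies \eqref{eq:special}, make the choice with $t=s$.

\begin{proof}[Proof of Theorem \ref{thm:ss}]
We first show that $\W\to\End(L_{mn})$ is onto. Starting from $x_{mm}=e_m$, Proposition \ref{prop:key} gives
\[
\prod_{r=m}^{n-1}(\omega-\omega_{mr})\;e_m\ \in\ (x_{mn}\W+I_m)\cap(\W x_{nm}+I_m).
\]
The numbers $\omega_{mr}=c_m(c_{m+2r+2}+c_m)$, for $r\geq m$, are distinct. By Proposition \ref{prop:central}, the left-hand side is therefore non-zero on $L_{mn}$. As $I_m$ acts by zero, both $x_{mn}$ and $x_{nm}$ are non-zero on $L_{mn}$. For $a,b\in[m,n]$, the path $x_{ab}$ is a factor of one of them. It thus maps the line $e_bL_{mn}$ onto the line $e_aL_{mn}$, and it kills the other lines $e_rL_{mn}$. These operators span $\End(L_{mn})$.

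The kernels of the maps $\W\to\End(L_{mn})$ are then maximal ideals. They are distinct, because they contain different sets of idempotents $e_a$. By the Chinese remainder theorem,
\begin{equation}\label{eq:blocks}
\W\longrightarrow\bigoplus_{0\leq m\leq n\leq N}\End(L_{mn})
\end{equation}
is surjective. By Corollary \ref{cor:dim}, it is bijective.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:iso}]
Imposing a relation on a direct sum of matrix algebras removes exactly the summands in which the relation fails. By Proposition \ref{prop:central}, the summands of \eqref{eq:blocks} that survive \eqref{eq:R1} are those satisfying \eqref{eq:special}. The quotient of $\W$ by \eqref{eq:R1} is therefore
\[
\bigoplus_j\End(M_{s,j})=Z_s .
\]
It remains to check \eqref{eq:R2} in this quotient. By \eqref{eq:supp}, $e_0$ vanishes on $M_{s,j}$ unless $j=s$. On $M_{s,s}$ we have $\omega=2\chi_s^2$, and \eqref{eq:flat} with $c_0c_1=2\chi_0$ gives \eqref{eq:R2}.
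\end{proof}

\begin{rem}
The first basis of $Z_s$ found in \cite{CPVZ} can be read off from this proof. The space $e_aZ_se_b$ is a sum of lines, one for each $M_{s,j}$ whose support contains $a$ and $b$. The element $x_{ab}$ has a non-zero component on each line, and $\kappa$ takes distinct values $\chi_j$ on them. If there are $\nu$ lines, the elements $\kappa^px_{ab}$ with $0\leq p<\nu$ form a basis, by Vandermonde's determinant.
\end{rem}

\subsection{Spins $1/2$ and $1$}

For $s=1/2$, the intervals are $[0,0]$, $[1,1]$ and $[0,1]$. The algebra $\W$ has dimension $6$, so it is the whole Hecke algebra defined by \eqref{eq:braid}. Relation \eqref{eq:R1} removes $[0,0]$ and leaves the Temperley--Lieb algebra, of dimension $5$.

For $s=1$, there are six intervals and $\dim\W=20$. Relation \eqref{eq:R1} removes $[0,0]$ and $[0,1]$. What remains is the Birman--Murakami--Wenzl algebra, of dimension $15$.

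\section{Perspectives}\label{sec:persp}

Relation \eqref{eq:peak} has the form of a deformed preprojective relation of type $A_{N+1}$, and the intervals $[m,n]$ label the positive roots of this type. The dimension in Theorem \ref{thm:ss} equals that of the central extension of the preprojective algebra studied by Etingof and Rains \cite{ER}. Their proof of generic semisimplicity also matches an upper bound with one irreducible representation per positive root. An explicit isomorphism between the two algebras could suggest how to define $\W$ at roots of unity.

On more strands, one may impose the relations of $\W$ on every three adjacent strands, as proposed in \cite{CPVZ} for $\As$. The resulting algebra still acts on the tensor powers of $V_t$ for all $t\leq s$. We do not know whether it is finite-dimensional for general $s$.

\end{document}
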